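\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Esc}{\mathrm{Esc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Deficit estimates for the Escobar functional]{Short proofs of two deficit estimates for the Escobar functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukherjee and Sarkar proved two lower bounds for the gap between the Escobar constant and its value on the ball. For nearly spherical domains in $\R^n$, $n\ge3$, the gap controls the squared $H^{3/2}$ norm of the normalized boundary graph. For manifolds with minimal boundary and bounded geometry, it is at least $ca^4$ when $n\ge7$ and $ca^4/\log(\Lambda/a)$ when $n=6$, where $a=\|\mathring{\II}\|_{L^\infty}$. We give short proofs of both statements. The first is reduced by H\"older's inequality to evaluating one quadratic form. For the second, we pass to a conformal metric in which all hypersurfaces parallel to the boundary are minimal. A single trial function then works for every $n\ge6$, and no cubic expansion or table of moments is needed.
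\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a compact connected smooth Riemannian manifold with nonempty boundary. Its Escobar constant is the conformal invariant governing the existence of scalar-flat metrics with constant boundary mean curvature. It never exceeds the constant $S_\ast$ of the Euclidean ball, and we call the difference the deficit.

Mukherjee and Sarkar \cite{MS} recently bounded the deficit from below in two settings: Euclidean domains near a ball, and manifolds of bounded geometry in dimensions $n\ge6$. We give simpler proofs of both bounds, with the same hypotheses and conclusions. No result of \cite{MS} is used.

\subsection{The quotient and the boundary curvature}
Throughout, we abbreviate
\[
m=n-1,\qquad \alpha=\frac{n-2}2,\qquad \kappa=\frac{n-2}{4m},\qquad q=\frac{2m}{n-2},\qquad \omega=|S^m|.
\]
With $\nu$ the inward unit normal, set $\II(X,Y)=-g(\nabla_X\nu,Y)$ and $H_g=\frac1m\tr\II$, so that the unit ball has $H_g=1$. The trace-free part of $\II$ is $\mathring{\II}$. For $u\in H^1(M)$ with nonzero trace, put
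\[
E_g(u)=\int_M\bigl(|\nabla u|_g^2+\kappa\,\Scal_g\,u^2\bigr)dV_g+\alpha\int_{\partial M}H_gu^2\,d\sigma_g,
\qquad
\mathcal J_g[u]=\frac{E_g(u)}{\|u\|_{L^q(\partial M)}^2}.
\]
The Escobar constant is $C^*_{\Esc}(M,g)=\inf\mathcal J_g\in[-\infty,\infty)$. For a smooth function $N>0$, the quotient obeys the conformal covariance law
\begin{equation}\label{eq:covariance}
\mathcal J_{N^2g}[v]=\mathcal J_g[N^\alpha v].
\end{equation}
By \cite{Esc88,Bec93}, the ball and the half-space have the same constant $S_\ast=\alpha\omega^{1/m}$. On $\R^n_+=\R^m\times[0,\infty)$ it is attained by the bubbles $(|y|^2+(t+\varepsilon)^2)^{-\alpha}$, $\varepsilon>0$.

\subsection{The two deficit estimates}
Decompose a function on $S^m$ into spherical harmonics as $f=\sum_\ell f_\ell$. Thus $-\Delta f_\ell=\lambda_\ell f_\ell$ with $\lambda_\ell=\ell(\ell+m-1)$, and $\|f\|_{H^{3/2}}^2=\sum_\ell(1+\lambda_\ell)^{3/2}\|f_\ell\|_2^2$. The Euclidean metric is $g_{\mathrm E}$.

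\begin{introthm}[Nearly spherical domains; {\cite[Theorem~1]{MS}}]\label{thm:ball}
For each $n\ge3$ there exist $c_n,\delta_n>0$ with the following property. If $f\in C^\infty(S^m)$ has $f_0=f_1=0$ and $\|f\|_{C^2}\le\delta_n$, and $\Omega_f=\{s\theta:\theta\in S^m,\ 0\le s<1+f(\theta)\}$, then
\[
S_\ast-C^*_{\Esc}(\Omega_f,g_{\mathrm E})\ge c_n\|f\|_{H^{3/2}}^2.
\]
\end{introthm}

The second estimate is stated under the condition \textup{(BG$^{4+}$)} of \cite{MS}. This prescribes a number $r_0>0$ that bounds from below the injectivity radius of $\partial M$, the width of the normal collar, and the interior injectivity radius away from the boundary. It also prescribes upper bounds for $|\nabla^k\mathrm{Rm}_g|$, $k\le2$, and for the tangential derivatives $|\nabla_\partial^k\II|$, $k\le3$. These numbers, together with $n$, are the geometric data.

\begin{introthm}[Uniform strict inequality; {\cite[Theorem~2]{MS}}]\label{thm:gap}
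Let $n\ge6$, let $(M,g)$ satisfy \textup{(BG$^{4+}$)} with $H_g\equiv0$, and write $a=\|\mathring{\II}\|_{L^\infty(\partial M)}$. The geometric data determine $c>0$ and $\Lambda>e$ such that $\Lambda>ea$ and, whenever $a>0$,
\[
S_\ast-C^*_{\Esc}(M,g)\ge
\begin{cases}
c\,a^4/\log(\Lambda/a),&n=6,\\
c\,a^4,&n\ge7.
\end{cases}
\]
\end{introthm}

The paper \cite{MS} also constructs metrics that limit the exponent in Theorem~\ref{thm:gap}, and evaluates the cubic coefficient of the standard bubble. We neither use nor reprove those two results.

\subsection{The trial functions}
Neither proof expands the $L^q$ norm in the denominator of $\mathcal J_g$.

The proof of Theorem~\ref{thm:ball} in \cite{MS} expands the area density, the mean curvature density, and the whole quotient to second order. To control the $L^q$ norm it needs a pointwise bound for the trial function, which comes from the Poisson kernel. We instead apply H\"older's inequality for the measure $d\theta$ on the sphere. What remains is a quadratic form whose potential is, up to a cubic error, $-\frac1m\psi\Delta\psi$ with $\psi=(1+f)^\alpha$. The trial function enters only through its $L^2$ norm and Dirichlet energy.

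The proof of Theorem~\ref{thm:gap} in \cite{MS} passes through the expansion of the bubble quotient to third order. It classifies the cubic invariants, evaluates the second-order moments, and adds a separate deformation argument for $n=6$. We instead multiply $g$ by a power of its determinant in Fermi coordinates. Every slice $\{t=\mathrm{const}\}$ then has Lebesgue measure as its area element, so the slices are minimal and the denominator is Euclidean. The scalar curvature of such a foliation has a short formula, and one pointwise identity for the bubble $U$ removes all terms linear in the metric. The leading correction to the energy is
\[
\frac{a^2}m\int_{\R^n_+}\Bigl[(t-\tau)^2-\frac{n-2}4\,t^2\Bigr]|\nabla U|^2,
\]
where $\tau$ is the height at which we normalize the tangential coordinates. When $n\ge6$, this is negative if $\tau$ is the mean of $t$ with respect to $|\nabla U|^2$. Only a $C^2$ bound for the metric is required.

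\subsection{Relation to earlier work}
The qualitative inequality $C^*_{\Esc}<S_\ast$ for nonumbilic boundaries is due to Escobar \cite{Esc92,Esc96} for $n\ge6$ and to Marques \cite{Mar07} for $n=4,5$. Mazurowski and Yao \cite{MY} showed that domains in $\R^3$ with small deficit are close to balls. The optimal coefficient of $|\mathring{\II}|^2$ for a corrected bubble on a fixed manifold is found in \cite{MS2}.

Several of our ingredients are borrowed. In Theorem~\ref{thm:ball} we keep from \cite{MS} the use of a harmonic trial function and the radial comparison of Dirichlet energies. The treatment of nearly spherical sets by spherical harmonics goes back to Fuglede \cite{Fug}. Bounding a Yamabe-type constant by a linear eigenvalue through H\"older's inequality is a standard device; here it is the choice of the measure $d\theta$ that keeps the loss small enough.

In Theorem~\ref{thm:gap}, our linear change of coordinates amounts to Escobar's anisotropic bubble \cite{Esc96}, with the parameter used in \cite[Theorem~5.2 and Lemma~6.1]{MS}. The final choice of scale is also that of \cite{MS}. The pointwise identity \eqref{eq:einstein} is used in the same way by Chen \cite{Chen}, following Brendle \cite{Bre}, and in \cite[Lemma~4.3]{MS}. The scalar curvature formula \eqref{eq:SY} is the rearrangement of Schoen and Yau \cite{SY}. Our conformal factor is an explicit relative of Marques's conformal Fermi coordinates \cite{Mar05}, which normalize the volume element to finite order.

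Section~\ref{sec:ball} proves Theorem~\ref{thm:ball}. Section~\ref{sec:tools} records the coordinate bounds and the identities for bubbles and minimal slices. Section~\ref{sec:gap} combines them to prove Theorem~\ref{thm:gap}.

\section{Nearly spherical domains}\label{sec:ball}

In this section constants depend only on $n$, and $\delta=\|f\|_{C^2}\le\frac12$. In particular $\|f\|_{H^{3/2}}\le C\delta$. Put $r=1+f$, and identify $\partial\Omega_f$ with $S^m$ by $\theta\mapsto r(\theta)\theta$. Write $H$ for the mean curvature and $J\,d\theta$ for the area element. Derivatives of functions on $S^m$ refer to the round metric. Define
\[
P=\alpha\bigl(HJ-J^{2/q}\bigr),\qquad
Q(u)=\int_{\Omega_f}|\nabla u|^2+\int_{S^m}Pu^2\,d\theta.
\]

\begin{lemma}[Reduction to a quadratic form]\label{lem:holder}
Suppose that $Y=C^*_{\Esc}(\Omega_f,g_{\mathrm E})\ge0$. For every $u\in H^1(\Omega_f)$ with nonzero trace,
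\[
(S_\ast-Y)\int_{S^m}u^2J^{2/q}\,d\theta\ge-\omega^{1/m}Q(u).
\]
\end{lemma}

\begin{proof}
Let $D=\int_{S^m}u^2J^{2/q}\,d\theta$. Since $1-2/q=1/m$, H\"older's inequality gives $D\le\omega^{1/m}\|u\|_{L^q(\partial\Omega_f)}^2$. Therefore
\[
YD\le\omega^{1/m}E_{g_{\mathrm E}}(u)=\omega^{1/m}\bigl(Q(u)+\alpha D\bigr)=\omega^{1/m}Q(u)+S_\ast D.\qedhere
\]
\end{proof}

\begin{lemma}[The potential]\label{lem:potential}
With $\psi=r^\alpha$, one has $P=-\frac1m\psi\Delta\psi+O(\delta|\nabla f|^2)$. In particular, $|P|\le C\delta$ and
\begin{equation}\label{eq:potential}
P=-\frac\alpha m\Delta f+O\bigl(\delta(|f|+|\nabla f|)\bigr),\qquad
\int_{S^m}P\,d\theta=\Bigl(\frac{\alpha^2}m+O(\delta)\Bigr)\|\nabla f\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\log r$ and $V=(1+|\nabla\phi|^2)^{1/2}$. Then $J=r^mV$, and the outward unit normal is $(\theta-\nabla\phi)/V$. Taking the divergence of its $0$-homogeneous extension gives $mH=r^{-1}\bigl(m/V-\dv(\nabla\phi/V)\bigr)$. Since $m-1=2\alpha$ and $2/q=2\alpha/m$,
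\[
mHJ=\psi^2\Bigl(m-\Delta\phi+\frac{\nabla^2\phi(\nabla\phi,\nabla\phi)}{V^2}\Bigr),\qquad
mJ^{2/q}=m\psi^2\bigl(1+|\nabla\phi|^2\bigr)^{\alpha/m}.
\]
Subtracting, and using $\psi=e^{\alpha\phi}$, we get
\[
mP=-\alpha\psi^2\bigl(\Delta\phi+\alpha|\nabla\phi|^2\bigr)+O(\delta|\nabla f|^2)=-\psi\Delta\psi+O(\delta|\nabla f|^2).
\]
The first formula in \eqref{eq:potential} follows from $\psi\Delta\psi=\alpha r^{2\alpha-1}\Delta f+O(|\nabla f|^2)$, and it implies $|P|\le C\delta$. The second follows from $-\int\psi\Delta\psi=\int|\nabla\psi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
If the Escobar constant is negative, the deficit exceeds $S_\ast$, and the claim is trivial because $\|f\|_{H^{3/2}}\le C$. We may thus assume that Lemma~\ref{lem:holder} applies. Set
\[
w=-\frac\alpha m\sum_{\ell\ge2}(\ell+m-1)f_\ell,
\]
and let $W$ be the harmonic extension of this smooth function to the unit ball $B$. Then
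\begin{equation}\label{eq:w}
\|w\|_2^2\le\int_B|\nabla W|^2=\sum_{\ell\ge2}\ell\|w_\ell\|_2^2
=\frac{\alpha^2}{m^2}\sum_{\ell\ge2}\lambda_\ell(\ell+m-1)\|f_\ell\|_2^2\le C\|f\|_{H^{3/2}}^2.
\end{equation}
The map $\Phi(x)=r(x/|x|)\,x$ is bilipschitz from $B$ onto $\Omega_f$, with $D\Phi=I+O(\delta)$. Hence $u=1+W\circ\Phi^{-1}$ has trace $1+w$ and Dirichlet energy $(1+O(\delta))\int_B|\nabla W|^2$. Apply Lemma~\ref{lem:potential} to the three terms of $P(1+w)^2=P+2Pw+Pw^2$. By \eqref{eq:w} and the Cauchy--Schwarz inequality, all errors are $O(\delta)\|f\|_{H^{3/2}}^2$. Thus
\begin{align*}
Q(u)&=\int_B|\nabla W|^2+\frac{\alpha^2}m\|\nabla f\|_2^2-\frac{2\alpha}m\int_{S^m}w\,\Delta f\,d\theta+O(\delta)\|f\|_{H^{3/2}}^2\\
&=\frac{\alpha^2}{m^2}\sum_{\ell\ge2}\lambda_\ell\bigl[(\ell+m-1)+m-2(\ell+m-1)\bigr]\|f_\ell\|_2^2+O(\delta)\|f\|_{H^{3/2}}^2.
\end{align*}
The bracket equals $1-\ell$, and $\lambda_\ell(\ell-1)\ge c(1+\lambda_\ell)^{3/2}$ for $\ell\ge2$. So $Q(u)\le-c\|f\|_{H^{3/2}}^2$ once $\delta_n$ is small. Finally, $0<\int u^2J^{2/q}\,d\theta\le C$ by \eqref{eq:w}, and Lemma~\ref{lem:holder} gives the theorem.
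\end{proof}

\section{Fermi charts, bubbles, and minimal slices}\label{sec:tools}

Write $z=(y,t)\in\R^n_+$, and let $B_R^+$ be the half-ball of radius $R$ about the origin. The indices $i,j,k$ run from $1$ to $m$, refer to the variable $y$, and are summed when repeated. From now on, $\nabla$ and $\Delta$ without subscripts are Euclidean.

\subsection{Uniform coordinate bounds}
The Fermi chart at $x\in\partial M$ uses normal coordinates $y$ on $\partial M$ and the distance $t$ from the boundary. In this chart $g=dt^2+g_t$, where $g_t=(g_{ij})$ satisfies
\begin{equation}\label{eq:jet}
g_t=I,\qquad \nabla_yg_t=0,\qquad \partial_tg_t=-2\,\II(x)\qquad\text{at }z=0.
\end{equation}
We use the following standard bound \cite[Theorem~2.5(b1)]{Schick}. If $|\nabla_g^l\mathrm{Rm}_g|$ and $|\nabla_\partial^l\II|$ are at most $C_0$ for $l\le2$, then in every Fermi chart of sufficiently small width the functions $g_{ij}$ and $g^{ij}$ are bounded in $C^2$. The width and the bound depend only on $C_0$ and $n$. Consequently, under \textup{(BG$^{4+}$)} the geometric data determine $R\in(0,\frac14]$ and $K$ such that every Fermi chart is defined on $B_{4R}^+$ and
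\begin{equation}\label{eq:C2}
\|g_t\|_{C^2(B_{4R}^+)}+\|g_t^{-1}\|_{C^2(B_{4R}^+)}\le K.
\end{equation}
Here the norms include derivatives in both $y$ and $t$.

\subsection{The half-space bubble}
For $\varepsilon>0$, put
\[
\rho=\bigl(|y|^2+(t+\varepsilon)^2\bigr)^{1/2},\qquad U=A_n\varepsilon^\alpha\rho^{2-n},\qquad \tau=\frac\varepsilon{n-3}.
\]
The constant $A_n>0$ is chosen so that $\int_{t=0}U^q\,dy=1$, and hence $\int_{\R^n_+}|\nabla U|^2=S_\ast$. Note that $\rho\ge\max\{|z|,\varepsilon\}$ and $\rho|\nabla U|=(n-2)U$.

\begin{lemma}[Identities for the bubble]\label{lem:bubble}
Let $n\ge6$. Then
\begin{gather}
\partial_iU\,\partial_jU-\kappa\,\partial_i\partial_j(U^2)=\frac1{2m}|\nabla U|^2\delta_{ij},\label{eq:einstein}\\
\int_{\R^n_+}\Bigl[(t-\tau)^2|\nabla U|^2-\frac{n-2}4\,U^2\Bigr]\le-S_\ast\tau^2.\label{eq:sign}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:einstein} we may take $U=\rho^{2-n}$. Then $\partial_iU=(2-n)\rho^{-n}y_i$ and
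\[
\kappa\,\partial_i\partial_j(U^2)=(n-2)^2\Bigl(\rho^{-2n}y_iy_j-\frac1{2m}\rho^{2-2n}\delta_{ij}\Bigr),
\]
which proves the identity.

Since $U$ is harmonic, $\Delta(U^2)=2|\nabla U|^2$. Multiply by $t^2/2$ and integrate by parts twice. There is no contribution from $t=0$, and the flux through a hemisphere of radius $s$ is $O(s^{4-n})$. Hence $\int t^2|\nabla U|^2=\int U^2$. Next, by scaling, $\int_{\R^m}|\nabla U|^2dy$ is a constant multiple of $(t+\varepsilon)^{1-n}$. The mean of $t$ for this weight is $\tau$, so $\int t|\nabla U|^2=S_\ast\tau$. The left side of \eqref{eq:sign} therefore equals $-S_\ast\tau^2-\frac{n-6}4\int U^2$.
\end{proof}

\subsection{A conformal metric with minimal slices}

\begin{lemma}[Minimal slices]\label{lem:slices}
Let $g=dt^2+g_t$ be a smooth metric on a half-ball. Define
\[
N=(\det g_t)^{-1/(2m)},\qquad \gamma=N^2g_t,\qquad \hat g=N^2g=N^2dt^2+\gamma,\qquad \mathcal B=-\tfrac12\gamma^{-1}\partial_t\gamma.
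\]
For the metric $\hat g$, the volume element is $N\,dz$, and each slice $\{t=\mathrm{const}\}$ is minimal with area element $dy$. Moreover,
\begin{equation}\label{eq:scal}
N^2\Scal_{\hat g}=-\partial_i\partial_jg^{ij}-\tr(\mathcal B^2)+O(|\nabla_yg_t|^2),
\end{equation}
where the constant depends only on $n$ and on upper bounds for $|g_t|$ and $|g_t^{-1}|$.
\end{lemma}

\begin{proof}
The two measures are as stated because $\det\gamma=1$. The slices have shape operator $\mathcal B/N$, and $\tr\mathcal B=-\frac12\partial_t\log\det\gamma=0$. They form a family of minimal hypersurfaces with normal speed $N$. Writing $\hat\nu$ for their unit normal, the Jacobi and Gauss equations read
\[
\frac{\Delta_\gamma N}N+\frac{\tr(\mathcal B^2)}{N^2}+\Ric_{\hat g}(\hat\nu,\hat\nu)=0,\qquad
\Scal_{\hat g}=\Scal_\gamma+2\Ric_{\hat g}(\hat\nu,\hat\nu)+\frac{\tr(\mathcal B^2)}{N^2}.
\]
Eliminating the Ricci term gives
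\begin{equation}\label{eq:SY}
N^2\Scal_{\hat g}=N^2\Scal_\gamma-2N\Delta_\gamma N-\tr(\mathcal B^2).
\end{equation}
Since $\det\gamma=1$, the Christoffel symbols of $\gamma$ satisfy $\Gamma^k_{ki}=0$ and $\gamma^{ij}\Gamma^k_{ij}=-\partial_j\gamma^{jk}$. Let $\simeq$ denote equality up to $O(|\nabla_yg_t|^2)$. Then
\[
\Scal_\gamma\simeq\gamma^{ij}\partial_k\Gamma^k_{ij}\simeq-\partial_i\partial_j\gamma^{ij},\qquad
\Delta_\gamma N\simeq\gamma^{ij}\partial_i\partial_jN.
\]
Hence $N^2\Scal_\gamma-2N\Delta_\gamma N\simeq-\partial_i\partial_j(N^2\gamma^{ij})$, and $N^2\gamma^{ij}=g^{ij}$.
\end{proof}

\section{The uniform strict inequality}\label{sec:gap}

Put $L(\varepsilon)=\log(1/\varepsilon)$ if $n=6$, and $L(\varepsilon)=1$ if $n\ge7$.

\begin{proposition}[Local estimate]\label{prop:local}
Let $n\ge6$. Suppose that $H_g(x)=0$ and that the Fermi chart at $x$ satisfies \eqref{eq:C2}, with $R\le\frac14$. Write $a=|\II(x)|$. There are $\varepsilon_0,C>0$, depending only on $n$, $R$, and $K$, such that for $0<\varepsilon\le\varepsilon_0$,
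\[
C^*_{\Esc}(M,g)\le S_\ast-\frac{S_\ast a^2\varepsilon^2}{m(n-3)^2}+C\bigl(a\varepsilon^3+\varepsilon^4L(\varepsilon)\bigr).
\]
\end{proposition}

\begin{proof}
All constants below depend only on $n$, $R$, and $K$. We take $\varepsilon_0\le R$. Let $A$ be the matrix of $\II(x)$, so that $\tr A=0$ and $|A|=a\le C$. Write $F=O_2(\rho^2)$ when $|\nabla^lF|\le C\rho^{2-l}$ for $l=0,1,2$, and put $\mu=a\rho+\rho^2$.

\smallskip\noindent\emph{Step 1. The coordinates.}
By \eqref{eq:jet} and \eqref{eq:C2}, $g_t=I-2tA+O_2(\rho^2)$. Compose the chart with $(y,t)\mapsto(e^{\tau A}y,t)$. For small $\varepsilon_0$, the new chart is defined on $B_{2R}^+$. In it the metric still has the form $dt^2+g_t$, with $g_t$ and $g_t^{-1}$ uniformly bounded, and now
\[
g_t=e^{\tau A}(I-2tA)e^{\tau A}+O_2(\rho^2)=I-2(t-\tau)A+O_2(\rho^2).
\]
Apply Lemma~\ref{lem:slices} in this chart, and set $p=g_t^{-1}-I$. Since $\tr A=0$ and $|t-\tau|\le\rho$, the chain rule gives
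\begin{equation}\label{eq:orders}
p=2(t-\tau)A+O_2(\rho^2),\qquad N=1+O_2(\rho^2),\qquad \mathcal B=A+O(\rho),\qquad \nabla_yg_t=O(\rho).
\end{equation}
In particular $|p|\le C\mu\le C\rho$ and $\tr p=O(\rho^2)$. Formula \eqref{eq:scal} becomes
\begin{equation}\label{eq:scal2}
N\,\Scal_{\hat g}=-\partial_i\partial_jp^{ij}-a^2+O(\mu).
\end{equation}
Taylor's formula for $N^{-1}=\det(I+p)^{-1/(2m)}$ also yields
\begin{equation}\label{eq:det}
N^{-1}+\frac{\tr p}{2m}=1+\frac{|p|^2}{4m}+O\bigl((\tr p)^2+|p|^3\bigr)=1+\frac{a^2}m(t-\tau)^2+O(\rho^2\mu).
\end{equation}

\smallskip\noindent\emph{Step 2. The energy.}
Let $v=\chi U$, where $\chi$ is a fixed smooth cutoff with $0\le\chi\le1$, equal to one on $B_R^+$ and vanishing for $|z|\ge\frac32R$. The boundary is minimal for $\hat g$, so
\[
E_{\hat g}(v)=\int\Bigl[N^{-1}\bigl(|\nabla v|^2+p^{ij}\partial_iv\,\partial_jv\bigr)+\kappa N\,\Scal_{\hat g}\,v^2\Bigr]dz.
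\]
Insert \eqref{eq:scal2} and $N^{-1}p=p+O(\rho^2\mu)$. Then integrate by parts twice in $y$, which produces no boundary term:
\[
E_{\hat g}(v)=\int\Bigl[N^{-1}|\nabla v|^2+p^{ij}\bigl(\partial_iv\,\partial_jv-\kappa\,\partial_i\partial_j(v^2)\bigr)-\kappa a^2v^2+O\bigl(\mu\rho^2|\nabla v|^2+\mu v^2\bigr)\Bigr]dz.
\]
Outside $B_R^+$, the function $v$ and its first two derivatives are $O(\varepsilon^\alpha)$, so that region contributes $O(\varepsilon^{n-2})$. Inside $B_R^+$ we have $v=U$. By \eqref{eq:einstein}, the first two terms there add up to $\bigl(N^{-1}+\frac1{2m}\tr p\bigr)|\nabla U|^2$. Using \eqref{eq:det} and $\rho|\nabla U|=(n-2)U$, we obtain
\[
E_{\hat g}(v)=\int_{B_R^+}\Bigl(|\nabla U|^2+\frac{a^2}m\Bigl[(t-\tau)^2|\nabla U|^2-\frac{n-2}4\,U^2\Bigr]\Bigr)dz+O\Bigl(\varepsilon^{n-2}+\int_{B_R^+}\mu U^2\,dz\Bigr).
\]
Extending the first integral to $\R^n_+$ changes it by at most $C\varepsilon^{n-2}\int_R^\infty s^{3-n}ds=O(\varepsilon^{n-2})$. Since $\varepsilon\le\rho\le1$ on $B_R^+$, polar coordinates about $(0,-\varepsilon)$ give
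\[
\varepsilon^{n-2}+\int_{B_R^+}\mu U^2\,dz\le C\varepsilon^{n-2}\Bigl(1+\int_\varepsilon^1(as+s^2)s^{3-n}\,ds\Bigr)\le C\bigl(a\varepsilon^3+\varepsilon^4L(\varepsilon)\bigr).
\]
By \eqref{eq:sign}, we conclude that
\begin{equation}\label{eq:energy}
E_{\hat g}(v)\le S_\ast-\frac{S_\ast a^2\tau^2}m+C\bigl(a\varepsilon^3+\varepsilon^4L(\varepsilon)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3. The quotient.}
The boundary measure of $\hat g$ is $dy$, and $\int_{t=0}v^q\,dy=1+O(\varepsilon^{n-1})$. Since $|E_{\hat g}(v)|\le C$, the bound \eqref{eq:energy} also holds for $\mathcal J_{\hat g}[v]$, with a larger $C$. Extend $N^\alpha v$ by zero to $M$. By \eqref{eq:covariance}, $C^*_{\Esc}(M,g)\le\mathcal J_g[N^\alpha v]=\mathcal J_{\hat g}[v]$. Substituting $\tau=\varepsilon/(n-3)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The geometric data provide $A_0\ge1$ with $a\le A_0$. Take $\Lambda=3A_0$, so that $\Lambda>e$ and $\Lambda>ea$. Suppose $a>0$, and apply Proposition~\ref{prop:local} at a point where $|\II|=a$. Let $T=\log(\Lambda/a)>1$ if $n=6$, and $T=1$ if $n\ge7$. Choose
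\[
\varepsilon=\eta\,a/\sqrt T,\qquad 0<\eta\le\varepsilon_0/A_0<1.
\]
Then $\varepsilon\le\varepsilon_0$. When $n=6$, we have $L(\varepsilon)=\log(1/\eta)+\log(1/a)+\frac12\log T$. Thus $L(\varepsilon)\le(2+\log(1/\eta))T$ in every dimension, and
\[
a\varepsilon^3+\varepsilon^4L(\varepsilon)\le\bigl(\eta+\eta^2(2+\log(1/\eta))\bigr)a^2\varepsilon^2.
\]
For $\eta$ small in terms of the geometric data, the error in Proposition~\ref{prop:local} is at most half of the negative term. Therefore
\[
S_\ast-C^*_{\Esc}(M,g)\ge\frac{S_\ast\eta^2}{2m(n-3)^2}\cdot\frac{a^4}T.\qedhere
\]
\end{proof}

\begin{remark}[The hypotheses used]
The proof needs $H_g$ to vanish only at one point where $|\mathring{\II}|$ is largest. It uses neither the bound on $\nabla_\partial^3\II$ nor the interior injectivity radius in \textup{(BG$^{4+}$)}.
\end{remark}

\end{document}
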